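# Paths of odd length in planar graphs, with exact results for lengths four and five

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $p_k(G)$ be the number of copies of the $k$-vertex path $P_k$ in $G$, and let $f(n,P_k)$ be its maximum over $n$-vertex planar graphs. Let $F_n$ be the join of an edge and a path on $n-2$ vertices.

**Previous results.** Alon and Caro [1] determined $f(n,P_3)$. Grzesik, Győri, Paulos, Salia, Tompkins and Zamora [5] proved that $f(n,P_4)=7n^2-32n+27$ for $n\ge9$, with $F_n$ the unique extremal graph. The order of magnitude for every path was found in [6]. Ghosh et al. [4] proved $f(n,P_5)=n^3+O(n^2)$ and conjectured that, for every $\ell\ge2$,

$$f(n,P_{2\ell+1})=4\ell\,(n/\ell)^{\ell+1}+O_\ell(n^\ell),\tag{1}$$

$$f(n,P_{2\ell+2})=8\ell(\ell+1)(n/\ell)^{\ell+1}+O_\ell(n^\ell).\tag{2}$$

After progress by Cox and Martin [3] and by Cohen Antonir and Shapira [2], Liu and Wu [7] proved (1) in 2026. To my knowledge, the leading constant was not known for any odd length greater than three, and no exact formula was known beyond $P_4$.

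**New results.** We prove (2), including its error term, for all but finitely many $\ell$. We also extend the exact theorem of [5] to the next two paths.

**Theorem 1.** There is an absolute constant $\ell_0$ such that (2) holds for $\ell=2$ and for every $\ell\ge\ell_0$. For $\ell\ge \ell_0$, every extremal graph has vertices $a_1,\dots,a_\ell$ such that all but $O_\ell(1)$ vertices are adjacent to exactly two of them, and these two are cyclically consecutive.

**Theorem 2.** For all sufficiently large $n$,
$$f(n,P_5)=n^3+11n^2-119n+230,\qquad f(n,P_6)=6n^3-36n^2-55n+419.$$
In both cases $F_n$ is the unique extremal graph.

We do not compute the thresholds, and we do not settle (2) for $3\le\ell<\ell_0$.

As in [3], we prove Theorem 1 by passing to a weighted graph on the vertices of large degree. The difficulty for odd length is that a path may use either $\ell$ or $\ell+1$ such vertices. Both kinds can contribute to the leading term, but in the conjectured extremal graph only the first kind does. We therefore need a trade-off between the two counts, which we obtain from a stability lemma for weighted paths (Lemma 6).

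## 2. Planar preliminaries

Let $G$ be a planar graph on $n$ vertices and let $X\subseteq V(G)$. We call the vertices of $X$ *hubs*.

* **(P1)** $G$ has at most $3n$ edges. It has an orientation with out-degrees at most $5$, obtained by repeatedly deleting a vertex of degree at most $5$.
* **(P2)** $\sum_{v\notin X}(|N(v)\cap X|-2)_+\le2|X|$, by the edge bound for bipartite planar graphs. So at most $2|X|$ non-hubs have three or more hub neighbours, and they send at most $6|X|$ edges to $X$.
* **(P3)** Any set of edges $uv$ of $G-X$ with $|(N(u)\cup N(v))\cap X|\ge3$ is covered by at most $4|X|$ of its endpoints. To see this, contract a maximal matching in the set and apply (P2).
* **(P4)** The common neighbours of two vertices induce a graph of maximum degree at most $2$, since $G$ contains no $K_{3,3}$.

For distinct $a,b\in X$, the *class* $T_{ab}$ is the set of non-hubs $v$ with $N(v)\cap X=\{a,b\}$. An edge of $G-X$ is *stray* if it does not lie inside a class.

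**Lemma 3.** If $\rho$ non-hubs lie in no class, then there are at most $5\rho+22|X|$ stray edges.

*Proof.* By (P3), at most $4|X|$ vertices cover the edges between different classes. Let $U$ consist of these vertices and the $\rho$ classless ones. Every stray edge meets $U$, and at most $3|U|$ lie inside $U$. By (P2) applied to $X\cup U$, there are at most $2|X|+2|U|$ others. ∎

In a path $v_0\dots v_{2\ell+1}$, call the $\ell+1$ edges $v_{2j}v_{2j+1}$ *blocks* and the other edges *links*. The directed blocks determine the path, and each has at most $6n$ choices. Hence, for any edge set $E'$,

$$\begin{aligned}\#\{\text{paths with a block in }E'\}&=O_\ell(|E'|n^\ell),\\ \#\{\text{paths with a link in }E'\}&=O_\ell\Big(n^{\ell-1}\sum_{uv\in E'}\deg u\deg v\Big).\end{aligned}\tag{3}$$

Suppose that every link meets $X$ and no block lies inside $X$. Write $1$ for a hub and $0$ for a non-hub. After a block ending in $0$, every block must be $10$. So the path has one of two forms:

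* **type A:** $(01)^i(00)(10)^{\ell-i}$, where $0\le i\le\ell$;
* **type B:** $(01)^i(10)^{\ell+1-i}$, where $0\le i\le \ell+1$.

The $\ell$ hubs of a type A path cut it into $\ell+1$ *slots*. One slot is *double* (it is an edge), and the others are single vertices.

Let $X_1$ and $X_2$ be the sets of vertices of degree greater than $n^{1/2}$ and $n^{3/4}$, respectively. Call a copy of $P_{2\ell+2}$ *typical* if:

1. every link meets $X_2$;
2. whenever a block has one end in $X_1$, its other end is outside $X_1$ and has at most two neighbours in $X_1$;
3. every block $uv$ avoiding $X_1$ satisfies $|(N(u)\cup N(v))\cap X_2|\le2$.

Typical paths have type A or B with respect to $X_1$.

**Lemma 4.** Only $O_\ell(n^{\ell+3/4})$ copies of $P_{2\ell+2}$ are not typical.

*Proof.* We have $|X_1|\le6n^{1/2}$ and $|X_2|\le6n^{1/4}$. Using the orientation in (P1), the sum of $\deg u\deg v$ over edges avoiding $X_2$ is at most $5n^{3/4}\cdot6n$. At most $9|X_1|$ edges violate condition 2, by (P1) and (P2). At most $4|X_2|n^{1/2}$ edges violate condition 3, by (P3). Now apply (3). ∎

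## 3. Proof of Theorem 2

**The counts.** Put $t=n-2$ and write $(x)_j$ for the falling factorial. Consider $j$ labelled disjoint intervals of prescribed orders summing to $h$. They can be placed in $P_t$ in $(t-h+j)_j$ ways, and in the cycle $C_t$ in $t(t-h+j-1)_{j-1}$ ways. Each interval of order at least two has two directions. Grouping the paths of $F_n$ by whether they use zero, one or two dominating vertices gives

$$\begin{aligned}p_5(F_n)&=(t-4)+[4(t-3)+8(t-2)_2]+[6(t-2)+12(t-1)_2+(t)_3]\\&=t^3+17t^2-63t+44,\\ p_6(F_n)&=(t-5)+[4(t-4)+12(t-3)_2]+[6(t-3)+24(t-2)_2+6(t-1)_3]\\&=6t^3-127t+213.\end{aligned}$$

These are the stated polynomials in $n$. Let $D_n$ be the join of $C_t$ and two nonadjacent vertices. The same count gives $p_5(D_n)=t^3+13t^2+O(t)$ and $p_6(D_n)=6t^3-2t^2+O(t)$. So $D_n$ has fewer paths than $F_n$ for large $n$.

Now let $G$ be extremal for $P_k$, where $k\in\{5,6\}$. Put $c_{ab}=|N(a)\cap N(b)|$ and $c=\max_{a\ne b} c_{ab}$. Note that $\deg a+\deg b\le n+c_{ab}$.

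**Step 1: $c=n-o(n)$.** Take classes with respect to $X_1$.

Let $k=5$. There are at most $6n\sum_{v\notin X_1}(\deg v)^2=O(n^{5/2})$ paths $v_0\dots v_4$ with $v_1\notin X_1$, and likewise for $v_3$. If $v_1,v_3\in X_1$ but $v_2\notin T_{v_1v_3}$, then $v_2v_3$ is one of the $O(n^{1/2})$ edges violating condition 2. This again gives $O(n^{5/2})$ paths. Thus
$$p_5(G)\le\sum_{\{a,b\}}|T_{ab}|\deg a\deg b+o(n^3)\le n(n+c)^2/4+o(n^3).$$
Comparison with $F_n$ gives $c=n-o(n)$.

Let $k=6$. A typical path either has the form $010010$ or, possibly after reversal, begins with $0101$.

In the latter case put $v_1=a$ and $v_3=b$, so that $v_2\in T_{ab}$. The number of choices for $(v_4,v_5)$ is at most
$$|E(G-a-b)|+|E(G[N(b)\setminus\{a\}])|\le(3n-\deg a-\deg b)+(2\deg b-c_{ab}).$$
The second bracket comes from the planarity of $G[N(b)\cup\{a,b\}]$. Multiplying by $|T_{ab}|\deg a$ and adding the symmetric term gives at most
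$$|T_{ab}|(\deg a+\deg b)(3n-c_{ab})\le|T_{ab}|\big(4n^2-(n-c)^2\big).$$

For the form $010010$, let $S_i$ be the set of vertices outside $X_1$ with exactly $i$ neighbours in $X_2$. The middle block lies in $G[S_1\cup S_2]$. By the planarity of $G[S_1\cup S_2\cup X_2]$, this graph has at most $2|S_1|+|S_2|+3|X_2|$ edges. By conditions 1 and 3, the middle block determines the set $\{v_1,v_4\}$. It can be attached to this set in two ways only if both its ends are adjacent to both $v_1$ and $v_4$. By (P4), there are at most $|S_2|$ such blocks. So there are at most $2n+o(n)$ undirected choices of $v_1v_2v_3v_4$, each with at most $n^2$ extensions.

Altogether $p_6(G)\le6n^3-n(n-c)^2+o(n^3)$, and again $c=n-o(n)$.

**Step 2: the exact structure.** Choose $a,b$ with $c_{ab}=c$. Let $R$ be the set of vertices other than $a$, $b$ and their common neighbours, and put $r=|R|=o(n)$.

Fix a plane embedding. The faces of the subgraph $K_{2,c}$ are quadrilaterals, and each contains at most one diagonal. Hence $G-R$ is a subgraph of $F_{n-r}$ or of $D_{n-r}$, and $p_k(G-R)\le p_k(F_{n-r})$.

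Suppose $r\ge1$. By Euler's formula, a face containing $q\ge1$ vertices of $R$ contains at most $3q+1\le4q$ edges in its interior. So at most $4r$ edges meet $R$. Let $\xi(v)$ be the number of these edges at $v$. By (P4), $\deg v\le4+\xi(v)$ for $v\ne a,b$.

Consider the copies of $P_5$ meeting $R$. At most $rn^2$ have $\{v_1,v_3\}=\{a,b\}$, because a vertex of $R$ is adjacent to at most one of $a,b$. For the others we may assume $v_1\ne a,b$. There are $O(n+r^2)$ choices of $v_0v_1v_2$, of which $O(r^2)$ meet $R$. If $v_0v_1v_2$ avoids $R$, then $v_3v_4$ has $O(r)$ choices. The total is therefore at most $rn^2+O(r^2n)=(1+o(1))rn^2$.

Every copy of $P_6$ meeting $R$ has a block $g$ meeting $R$. Fix $g$. For $u\ne a,b$ we have
$$\sum_{v\in N(u)\setminus\{a,b\}}\deg v\le4\deg u+8r=O(r).$$
Choosing blocks outwards from $g$, we see that only $O(rn)$ of these paths have a link avoiding $\{a,b\}$. Only $O(n)$ have the block $ab$. The rest have type A with respect to $\{a,b\}$.

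* If $g$ joins a hub to $u\in R$, then $u$ is an end of the path. There are two positions for the double slot, at most $2n+8r$ ways to fill it, and at most $n$ ways to fill the remaining slot.
* Otherwise $g$ is the double slot. It attaches to the hubs in at most three ways as an end slot and in at most one way as the middle slot. Each attachment has at most $n^2$ extensions.

Summing over $g$, at most $(16+o(1))rn^2$ copies of $P_6$ meet $R$.

However, $p_k(F_n)-p_k(F_{n-r})$ is $(3+o(1))rn^2$ for $k=5$ and $(18+o(1))rn^2$ for $k=6$. This contradicts extremality, so $r=0$. Since $D_n$ has fewer paths than $F_n$, we have $G\subseteq F_n$. Every edge of $F_n$ lies in a copy of $P_k$, so $G=F_n$. ∎

## 4. Weighted paths

A *weighted graph* $\Gamma$ assigns a weight $w(xy)\ge0$ to each pair of a finite vertex set. The *mass* of an edge set is the sum of its weights. We write $W=W(\Gamma)$ for the total mass, $d(x)=\sum_yw(xy)$, and $\Delta=\max_x d(x)$.

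The *weight* $w(J)$ of a subgraph $J$ is the product of its edge weights. The weight of a family is the sum of the weights of its members. A path is a sequence of distinct vertices, possibly a single vertex, and $|P|$ is its number of edges. We write $\Gamma-P$ for the result of deleting its vertices. A family of paths is *prefix-free* if no member is an initial segment of another.

Part (a) below is a form of the rooted path bound of [2, 8].

**Lemma 5.** Let $\mathcal P$ be a prefix-free family of paths starting at $v$. Fix a vertex $z$ and put $\Lambda(\Gamma)=\exp(W(\Gamma)-d_\Gamma(z)/2)\ge1$, where $d_\Gamma(z)=0$ if $z\notin\Gamma$. Then

$$\text{(a)}\ \sum_{P\in\mathcal P}w(P)e^{|P|+W(\Gamma-P)}\le e^{W},\qquad\text{(b)}\ \sum_{P\in\mathcal P}w(P)e^{|P|}\Lambda(\Gamma-P)\le4\Lambda(\Gamma).$$

*Proof.* Deleting a vertex increases neither $W$ nor $\Lambda$. This settles the case where $\mathcal P$ consists of the trivial path, with constant $1$ in (b). Otherwise we split according to the first edge, use induction on the number of vertices, and apply $xe^{1-x}\le1$.

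In (a), the sum is at most $d(v)\,e\cdot e^{W-d(v)}\le e^W$.

In (b), we may assume $z\in\Gamma$, by (a). If $v=z$, then (a) in $\Gamma-z$ bounds the sum by $d(z)e^{1+W-d(z)}\le2\Lambda(\Gamma)$. If $v\ne z$, put $t=w(vz)$ and $q=d(v)-t$. The sum is at most
$$e(4q+2t)\Lambda(\Gamma-v)=4(q+t/2)e^{1-q-t/2}\Lambda(\Gamma)\le4\Lambda(\Gamma).\qquad∎$$

Apply (b) twice, with $d(z)=\Delta$. The pairs of vertex-disjoint paths with prescribed starting vertices and prescribed lengths $i,j$ have weight at most

$$16\,e^{W-i-j-\Delta/2}.\tag{4}$$

The same bound, with $j=0$, holds for a single path.

We use two known inequalities, for $\ell\ge3$. Lv, Győri, He, Salia, Tompkins and Zhu [8, Theorem 2] proved

$$\sum_{Z\text{ an }\ell\text{-cycle}}w(Z)\le(W/\ell)^\ell.\tag{5}$$

Liu and Wu [7] proved

$$\sum_{P=x_1\dots x_\ell}d(x_1)w(P)d(x_\ell)\le8\ell\,(W/\ell)^{\ell+1}.\tag{6}$$

For completeness, here is a short form of their argument. After scaling, Lemma 5(a) shows that the paths of length $j$ from a given vertex have weight at most $(W/j)^j$. Using $2d(x_1)d(x_\ell)\le d(x_1)^2+d(x_\ell)^2$ and then AM–GM, the left side of (6) is at most
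$$\sum_xd(x)^3\Big(\frac{W-d(x)}{\ell-2}\Big)^{\ell-2}\le4(W/\ell)^\ell\sum_xd(x).$$

The next lemma is our stability statement. A *linear forest* is a vertex-disjoint union of nontrivial paths.

**Lemma 6.** Let $r\to\infty$ and $W\le r+o(r)$. Suppose the paths of length $r$ from some vertex $x_0$ have weight at least $e^{-o(r)}$. Then there is a linear forest $L$ with $o(r)$ components such that
$$\|w-1_L\|:=\sum_g|w(g)-1_L(g)|=o(r).$$

*Proof.* Fix $0<\varepsilon<1/4$. Let $P=x_0\dots x_r$ have positive weight. For $0\le i<r$, step $i$ *exposes* the edges $x_iy$ with $y\notin\{x_0,\dots,x_i\}$. Direct these edges towards $y$, and let $d_i$ be their mass. Then $\sum d_i\le W$.

Call such an edge *good* if the weighted degree of $y$ in $\Gamma-\{x_0,\dots,x_i\}$ lies in $[1-\varepsilon,1+\varepsilon]$, and *bad* otherwise. Let $b_i$ be the mass of the bad edges exposed at step $i$. These notions depend only on $x_0,\dots,x_i$.

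Consider the random walk that chooses an edge exposed at the current step with probability proportional to its weight. It follows $P$ with probability $w(P)/\prod d_i$. With $\psi(x)=x-1-\log x\ge0$, we have
$$\prod d_i\le\exp\Big(o(r)-\sum\psi(d_i)\Big).$$
So the paths with $\sum\psi(d_i)>\tau$ have weight at most $e^{o(r)-\tau}$. For a suitable $\tau=o(r)$, the remaining paths form a family $\mathcal P$ of weight at least $e^{-o(r)}$.

For every $\alpha>0$ we have $|x-1|\le\alpha+O_\alpha(\psi(x))$. Hence $\sum|d_i-1|=o(r)$ uniformly on $\mathcal P$. For $i\le r-2$, the edge $x_ix_{i+1}$ is bad exactly when $|d_{i+1}-1|>\varepsilon$. So each $P\in\mathcal P$ uses $o(r)$ bad edges.

Now run the walk with the weights of bad edges halved. It follows $P\in\mathcal P$ with probability at least
$$\frac{2^{-o(r)}w(P)}{\prod(d_i-b_i/2)}\ge w(P)\exp\Big(\tfrac12\sum b_i-o(r)\Big).$$
These probabilities sum to at most $1$, so some $P\in\mathcal P$ has $\sum b_i=o(r)$. Fix this $P$. Its good edges have mass $r+o(r)$, and all other edges of $\Gamma$ have mass $o(r)$.

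For each vertex $y$ receiving a good edge, call the first such edge *principal*. By the definition of good, the later good edges into $y$ have mass at most $2\varepsilon$. If $y\notin\{x_0,\dots,x_{r-1}\}$, then $y$ is therefore incident with non-good edges of mass at least $1-3\varepsilon$. So there are only $o(r)$ such $y$.

Consequently, the set $L'$ of principal edges spans at most $r+o(r)$ vertices, has at most $r+o(r)$ edges, and has mass at least $r-2\varepsilon r-o(r)$. Also
$$\sum_{g\in L'}(w(g)-1)_+\le\sum_i(d_i-1)_+=o(r).$$
It follows that $\sum_{g\in L'}|w(g)-1|\le2\varepsilon r+o(r)$ and $\|w-1_{L'}\|\le4\varepsilon r+o(r)$.

If $x_i$ has $k_i$ outgoing principal edges, then
$$\sum_i(k_i-1)_+\le\sum_i|d_i-1|+\sum_{g\in L'}|w(g)-1|\le2\varepsilon r+o(r).$$
Delete the surplus outgoing edges. The resulting graph $L$ has in- and out-degrees at most one and no directed cycle, so it is a linear forest. It satisfies $\|w-1_L\|\le6\varepsilon r+o(r)$. Thus it has at least $r-6\varepsilon r-o(r)$ edges, and hence at most $6\varepsilon r+o(r)$ components. Finally let $\varepsilon\to0$ sufficiently slowly. ∎

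## 5. The weighted problem

An *$\ell$-system* consists of:

* a weighted graph;
* numbers $\sigma(x)\ge0$ with $W+\sum_x\sigma(x)\le\ell$;
* an orientation of a simple graph on the same vertices, with out-degrees at most $5$. We write $u\to v$ for its arcs.

Put $s=\ell-W$ and $\delta(x)=d(x)+\sigma(x)$. For a path $P$ with last vertex $x$, put $\hat w(P)=w(P)\delta(x)$.

For $u\ne v$, let $Q_j(u,v)$ be the sum of $\hat w(P)\hat w(P')$ over vertex-disjoint paths $P,P'$ that start at $u,v$ and satisfy $|P|+|P'|=j$. Define

$$A=\sum_{P=x_1\dots x_\ell}\delta(x_1)\hat w(P),\qquad B=\sum_{u\to v}Q_{\ell-1}(u,v),\qquad B'=\sum_{|P|=\ell}\hat w(P),$$

$$S=\max_{u\ne v}Q_{\ell-2}(u,v)+\max_u\sum_{P\text{ from }u,\ |P|=\ell-1}\hat w(P),$$

$$\Psi=(\ell+1)A+B+B'+20sS.$$

**Proposition 7.** For all sufficiently large $\ell$, every $\ell$-system with $\Psi\ge8\ell^2$ contains an $\ell$-cycle whose edge weights are at most $3/2$ and whose mass $\ell-\eta$ satisfies
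$$\Psi\le8\ell(\ell+1)-\ell^2\eta.$$

*Proof.* Take any sequence of such systems with $\ell\to\infty$. It suffices to prove the conclusion for all late members of the sequence. Asymptotic notation in this proof refers to $\ell$.

**Step 1: approximation by a linear forest.** Put $M=1+s+\Delta$ and $\theta=M^2e^{-s-\Delta/2}$. We have $\delta(x)\le M$ and $\sum_x\delta(x)\le2\ell$.

Choosing a first edge and then applying (4) gives $A,B'=O(\ell\theta)$. In the same way, the terms of $B$ with a given value of $|P|$ sum to $O(\ell\theta)$. When $|P|=0$, the factor $\delta(u)$ takes the place of the first edge. Also $S=O(\ell\theta)$ by (4). In particular, $S=O(\ell)$ in every system.

Hence $8\ell^2\le\Psi=O(\ell^2M\theta)$, which forces $M=O(1)$. Therefore
$$\Psi=(\ell+1)A+B+O(\ell).$$
The terms of $B$ containing a trivial path also contribute only $O(\ell)$.

If $(\ell+1)A\ge\ell^2$, the paths of length $\ell-1$ have weight $\Omega(1)$. Otherwise, the terms of $B$ with some fixed $|P|\ge1$ sum to $\Omega(\ell)$. Remove the first edge $uu'$ of $P$, and note that $\sum_{u\to v}\sum_{u'}w(uu')\le10\ell$. So for some $u'\ne v$, the pairs of disjoint paths from $u',v$ of total length $\ell-2$ have weight $\Omega(1)$. If we temporarily increase $w(u'v)$ by $1$, the paths of length $\ell-1$ again have weight $\Omega(1)$.

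In either case, removing the first edge shows that the paths of length $\ell-2$ from some vertex have weight $\Omega(1/\ell)$. Lemma 6 gives a linear forest $L$ with $o(\ell)$ components and $\|w-1_L\|=o(\ell)$. This remains true for the original weights. In particular $|L|=\ell+o(\ell)$.

**Step 2: almost all terms close up to cycles.** Let the integer $k=o(\ell)$ tend to infinity sufficiently slowly. Call $x$ *regular* if it has degree two in $L$ and
$$\sigma(x)+\sum_y|w(xy)-1_L(xy)|\le k^{-2}.$$
Call $x$ *deep* if all vertices within $L$-distance $k$ of $x$, including $x$, are regular. Since $k$ grows slowly, only $o(\ell)$ vertices of $L$ are not deep. Hence $\sum_{x\text{ not deep}}d(x)=o(\ell)$. There are $O(\ell)$ deep vertices.

For a term of $A$, put $J=P$. For a term of $B$ with both paths nontrivial, put $J=P\cup P'$. We claim that, after discarding $o(\ell)$ from $A$ and $o(\ell^2)$ from $B$, both ends $x$ of $P$ satisfy:

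* (i) $x$ is deep;
* (ii) every edge of $J$ at a vertex within $L$-distance $k$ of $x$ belongs to $L$;
* (iii) each of the two $k$-edge paths of $L$ starting at $x$ contains an edge of $J$.

To prove the claim, fix $|P|$, one of its two ends, and the vertex $x$ at that end. Once $P$ is known, $P'$ has at most five possible starting vertices. By Lemma 5(a), applied to $P$ from $x$ and then to $P'$, these terms satisfy
$$\sum w(J)\le5e^{W-\ell+1}.\tag{7}$$
This holds for arbitrary edge weights. Choosing the edge at $x$ first gives the bound $O(d(x))$ as well, which deals with (i).

Now let $x$ be deep. The edges forbidden by (ii) have mass at most $3/k$. Multiply their weights by $k$ and apply (7). This shows that the terms violating (ii) have weight $O(1/k)$. Each path in (iii) has mass at least $k/2$. Set its weights to zero and apply (7). This shows that the terms avoiding it have weight $O(e^{-k/2})$. Summing over $x$ and $|P|$ proves the claim.

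In a remaining term, start at an end $x$ of $P$ and follow the edge of $L$ not used by $J$. Continue along $L$ until the next vertex $y$ of $J$. By (iii) this takes at most $k$ steps, and by (ii) $y$ is a leaf of $J$. Call the traversed path a *gap*. Each gap is a component of $L\setminus E(J)$, so two gaps are equal or vertex-disjoint. A gap has weight $1+o(1)$, and both its ends have $\delta=2+o(1)$.

For a term of $A$, the gap closes $P$ to a cycle.

Consider the terms of $B$ in which a gap joins the two ends of $P$. There are $O(k\ell)$ choices of these ends. The paths with prescribed ends form a prefix-free family, and $|P|$ determines $|P'|$. By Lemma 5(a), each choice contributes $O(1)$. We discard these terms, at a cost of $o(\ell^2)$. In every other term of $B$, two disjoint gaps join $P$ and $P'$ into one cycle.

Each surviving term is thus $(4+o(1))w(Z)$ for a cycle $Z$ of length $\ell+j$, where $0\le j\le2k$. Its gaps have $j+1$ edges in total.

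A given cycle $Z$ arises from at most $2|Z\cap L|$ terms of $A$, where $|Z\cap L|$ counts common edges. For $B$, orient $Z$ and choose the first edge of each gap and the length of the first gap. This counts each $J$ twice, so there are at most $\frac12|Z\cap L|(\ell+j)j$ choices of $J$. Each $J$ gives at most four terms, one for each choice of an end in each component. Therefore

$$\Psi\le(8+o(1))\ell^2\sum_{j\ge0}(1+j)z_j+o(\ell^2),\qquad z_j:=\frac1\ell\sum_{|Z|=\ell+j}|Z\cap L|\,w(Z).\tag{8}$$

For an edge $g=xy$, apply Lemma 5(a) to the paths from $x$ to $y$ with $g$ deleted. This gives
$$\sum_{Z\ni g}w(Z)e^{|Z|}\le w(g)e^{1+W-w(g)}\le e^\ell.$$
Summing over $g\in L$ yields
$$\sum_{j\ge0}e^jz_j\le1+o(1).\tag{9}$$

For $j\ge1$ we have $1+j\le(2/e)e^j$. Since $\Psi\ge8\ell^2$, inequalities (8) and (9) force $z_0\ge1-o(1)$. Thus the family of all $\ell$-cycles has weight $\beta\ge1-o(1)$.

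**Step 3: one cycle dominates.** Choose an $\ell$-cycle $Z$ at random with probability $w(Z)/\beta$. Let $\pi(g)$ be the probability that it contains $g$, so $\sum_g\pi(g)=\ell$. Apply (5) to the weights $\pi$, and then Jensen's inequality:
$$1\ge\beta\,\mathbb E\prod_{g\in Z}\frac{\pi(g)}{w(g)}\ge\beta\exp\sum_g\pi(g)\log\frac{\pi(g)}{w(g)}.$$
Throughout this step we consider only edges of positive weight.

Put $\phi(t)=t\log t-t+1\ge0$. Since $W\le\ell$, we get $\sum_gw(g)\phi(\pi(g)/w(g))=o(1)$. Call $g$ *active* if $\pi(g)\ge0.95\,w(g)$. The inactive edges have mass $o(1)$, so the random cycle avoids them with probability $1-o(1)$.

For each vertex $x$, the quantity $\beta\sum_y\pi(xy)/w(xy)$ is at most the weight of the paths of length $\ell-1$ from $x$. By Lemma 5(a), this is at most $e$. Since $3\cdot0.95\,\beta>e$, at most two active edges meet $x$.

The $\ell$-cycles consisting of active edges are therefore disjoint, and together they have weight at least $1-o(1)$. By AM–GM they satisfy $\sum w(Z)^{1/\ell}\le1$. So one of them has $w(Z)\ge1-o(1)$. Fix this cycle $Z$, and let $\ell-\eta$ be its mass. The identity
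$$-\log w(Z)=\eta+\sum_{g\in Z}\psi(w(g))$$
shows that $\eta=o(1)$, and that $w(g)=1+o(1)$ uniformly on $Z$.

**Step 4: a local estimate.** The edges outside $Z$ have mass $\eta-s$, so $s\le\eta$. Let $d_0(x)$ be the weighted degree of $x$ in $Z$, taken to be zero off $Z$. Then $\sum_x(\delta(x)-d_0(x))\le2\eta$, and $\delta\le3$ everywhere. Any $\ell-t$ edges of $Z$ have product at most $e^t$.

Consider linear forests $J$ of three kinds:

* (α) a path with $\ell-1$ edges;
* (β) a path with $\ell$ edges;
* (γ) two disjoint nontrivial paths with $\ell-1$ edges in total.

Fix the set $O=E(J)\setminus E(Z)$, and put $q=|O|$. Then $J$ omits at most $q+1$ edges of $Z$. If $q=0$, only (α) is possible.

Suppose $q=1$ and $O=\{xy\}$. Kind (β) omits one edge of $Z$, so it has at most $\ell$ choices. The other kinds omit two edges.

* If $x,y\notin V(Z)$, then (α) is impossible. For (γ), the omitted edges must be adjacent, giving at most $\ell$ choices.
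* If $x\in V(Z)$, an edge of $Z$ at $x$ is omitted, giving at most $2\ell$ choices for (γ). For (α) there are at most four choices. Indeed, if $y\in V(Z)$, the other omitted edge is at $y$. If $y\notin V(Z)$, then $J\cap Z$ is a path ending at $x$.

Suppose $q\ge2$. Apart from the single possibility that all of $Z$ is omitted, the omitted edges form maximal arcs. Mark the endpoints of the edges of $O$, and call an arc *free* if it contains no marked vertex. Both ends of a free arc are leaves of $J$. So there is at most one free arc for (α) and (β), and there are at most two for (γ). Each has at most $\ell(q+1)$ choices.

To specify the other arcs, record the number of consecutive omitted edges on each side of each marked vertex of $Z$, stopping at the next mark. These are at most $4q$ numbers with sum at most $2q+2$, so there are $2^{O(q)}$ choices.

The sum of $w(O)$ over sets of size $q$ is at most $\eta^q$. Since $\eta=o(1)$, summing over $q\ge1$ gives weight $O(\eta+\ell\eta^2)$ for kind (α), and $O(\ell\eta+\ell^2\eta^2)$ for kinds (β) and (γ).

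In the terms of $A$ with $q=0$, replacing $\delta$ by $d_0$ changes the sum by $O(\eta)$. Applying (6) to $Z$ gives
$$A\le8\ell(1-\eta/\ell)^{\ell+1}+O(\eta+\ell\eta^2)\le8\ell-4\ell\eta+O(\eta+\ell\eta^2).$$

A term of $B$ with a trivial path consists of a forest $J$ of kind (α) and a vertex $x\notin V(J)$, and it carries the factor $\delta(x)$. These factors sum to at most $2\eta$ if $q=0$, and to at most $2\ell$ in general. Hence $B+B'=O(\ell\eta+\ell^2\eta^2)$. Finally, $sS=O(\ell\eta)$. For large $\ell$ we obtain
$$\Psi\le8\ell(\ell+1)-4\ell^2\eta+O(\ell\eta+\ell^2\eta^2)\le8\ell(\ell+1)-\ell^2\eta.\qquad∎$$

## 6. Proof of Theorem 1

The case $\ell=2$ follows from Theorem 2. Fix a sufficiently large $\ell$, let $n\to\infty$, and put $m=n/\ell$.

**Lower bound.** We use the construction of [4]. Take hubs $a_1,\dots,a_\ell$, and join each cyclically consecutive pair completely to its own path on $m+O(1)$ vertices. This graph is planar. For a type A path there are $\ell$ undirected hub orders, two classes for each end slot, $\ell+1$ positions for the double slot, and two directions for it. This gives $8\ell(\ell+1)m^{\ell+1}-O_\ell(n^\ell)$ paths.

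**The leading term.** Let $G$ be extremal, and take classes with respect to $X_1$. Define an $\ell$-system on $X_1$ as follows. Put $w(ab)=|T_{ab}|/m$. Let $m\sigma(a)$ be the number of non-hubs whose only hub neighbour is $a$. Orient $G[X_1]$ as in (P1).

In a typical path, a single non-hub between hubs $a,b$ has at most $w(ab)m$ choices. A single non-hub at an end, next to $a$, has at most $\delta(a)m$ choices. The typical paths fall into three groups.

* **Type A, with the double slot inside a class.** By (P4), a class spans at most twice as many directed edges as it has vertices. This factor of two cancels the two directions of the whole path. So there are at most $(\ell+1)Am^{\ell+1}$ such paths.
* **Type A, with a stray double slot.** By conditions 1 and 3, a stray edge attaches to hubs in at most four ways as an end slot, and in at most two ways as a middle slot. It therefore gives at most $4Sm^\ell$ paths. By Lemma 3, the total is at most $20sSm^{\ell+1}+O_\ell(n^{\ell+1/2})$.
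* **Type B.** At most $Bm^{\ell+1}$ of these paths contain an edge between two hubs. The others end in a hub, and number at most $B'm^{\ell+1}$.

By Lemma 4,
$$p_{2\ell+2}(G)\le\Psi m^{\ell+1}+O_\ell(n^{\ell+3/4}).$$
The lower bound now implies $\Psi\ge8\ell(\ell+1)-o(1)$. So Proposition 7 gives a cycle $Z=a_1\dots a_\ell$ with $\eta\to0$ as $n\to\infty$.

**The error term.** From now on the hubs are $X=\{a_1,\dots,a_\ell\}$. Let $T_i$ be the class of $\{a_i,a_{i+1}\}$ with respect to $X$, with indices modulo $\ell$. It contains the corresponding class with respect to $X_1$. Hence $|T_i|\le(3/2+\eta)m\le2m$, and the number $r$ of non-hubs outside $\bigcup T_i$ is at most $\eta m=o(n)$.

Call an edge *extra* unless it lies inside some $T_i$ or joins some $T_i$ to $X$. By (P1), (P2), (P4) and Lemma 3, the number of extra edges is at most
$$3\ell+(2r+2\ell)+r+(5r+22\ell)=8r+27\ell.$$
Every non-hub has at most four edges that are not extra. Consequently,
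$$\sum_{uv\in E(G-X)}\deg u\deg v=O_\ell(n+r^2).$$

Let $Y$ be the set of non-hubs with three or more hub neighbours, so $|Y|\le2\ell$. By (3) and the block count preceding it, all but $O_\ell(n^\ell+r^2n^{\ell-1})$ copies of $P_{2\ell+2}$ have these properties:

* every link meets $X$;
* no block lies inside $X\cup Y$;
* at most one block is extra.

Since $|X|=\ell$, these paths have type A. Those with no extra block are counted as in the first group above. By (6), they number at most
$$8\ell(\ell+1)\Big(\frac{n-r}{\ell}\Big)^{\ell+1}=8\ell(\ell+1)m^{\ell+1}-8(\ell+1)^2rm^\ell+O_\ell(r^2n^{\ell-1}).$$

Now fix an extra block $g$. It determines the contents of one slot. Across every other middle slot, the hubs are consecutive on $Z$. If the special slot is an end slot next to a given hub, there are two hub orders. If it lies between given hubs $a,b$, there are at most $\ell$ hub orders when $a,b$ are consecutive on $Z$, and at most four otherwise.

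* Suppose $g$ joins a hub to a non-hub $u$. Then $u\notin Y\cup\bigcup T_i$, so $u$ has one hub neighbour or two nonconsecutive ones. There are $O(1)$ hub orders and at most $\ell$ positions for the double slot.
* Suppose $g$ is the double slot. One of its ends has at most two hub neighbours. Summing the bounds above over the possible attachments gives $O(\ell)$ arrangements.

For each arrangement, the other $\ell$ slots can be filled in $O(m^\ell)$ ways, with an absolute constant. Indeed, the middle slots among them use $j\ge\ell-2$ distinct classes, whose sizes have product at most $(n/j)^j\le e^2m^j$. Each end slot has at most $4m$ choices, and doubling a slot costs a factor of at most two.

So each extra edge is a block of at most $K\ell m^\ell$ of these paths, where $K$ is an absolute constant. Altogether,
$$p_{2\ell+2}(G)\le8\ell(\ell+1)m^{\ell+1}-8\big((\ell+1)^2-K\ell\big)rm^\ell+O_\ell(n^\ell+r^2n^{\ell-1}).$$

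Choose $\ell_0\ge K$ large enough for Proposition 7. Since $r=o(n)$, half of the negative term absorbs $O_\ell(r^2n^{\ell-1})$. This proves (2). Comparing with the lower bound then gives $r=O_\ell(1)$, which is the structural statement. ∎

## References

1. N. Alon, Y. Caro, On the number of subgraphs of prescribed type of planar graphs with a given number of vertices, *Ann. Discrete Math.* 20 (1984), 25–36.
2. A. Cohen Antonir, A. Shapira, Bounding the number of odd paths in planar graphs via convex optimization, *J. Graph Theory* 107 (2024), 330–343.
3. C. Cox, R. R. Martin, Counting paths, cycles, and blow-ups in planar graphs, *J. Graph Theory* 101 (2022), 521–558.
4. D. Ghosh, E. Győri, R. R. Martin, A. Paulos, N. Salia, C. Xiao, O. Zamora, The maximum number of paths of length four in a planar graph, *Discrete Math.* 344 (2021), 112317.
5. A. Grzesik, E. Győri, A. Paulos, N. Salia, C. Tompkins, O. Zamora, The maximum number of paths of length three in a planar graph, *J. Graph Theory* 101 (2022), 493–510.
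6. E. Győri, A. Paulos, N. Salia, C. Tompkins, O. Zamora, Generalized planar Turán numbers, arXiv:2002.04579.
7. Z. Liu, C. Wu, The maximum number of paths of even length in a planar graph, arXiv:2607.27284 (2026).
8. Z. Lv, E. Győri, Z. He, N. Salia, C. Tompkins, X. Zhu, The maximum number of copies of an even cycle in a planar graph, *J. Combin. Theory Ser. B* (2024); arXiv:2205.15810.
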